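# A Calculable Majoron Mass from the Seesaw

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Minimal Massive Majoron model links the mass of an axion-like particle to the neutrino masses, but its one-loop mass formula depends on the renormalisation scale. We ask what is needed to turn this link into a prediction. In renormalisable seesaws with one complex scalar, a non-zero Majoron mass that is protected from counterterms requires at least four heavy neutral leptons. With four, and flavour-blind charges, exactly one model ties this mass to the neutrino masses: an inverse seesaw with a $\mathbb Z_{12}$ symmetry. Its Majoron mass needs no counterterm at any order. We obtain it at one loop in closed form, proportional to the geometric mean of the two non-zero neutrino masses. We also show that in the original model the two-loop term exceeds the one-loop term at every renormalisation scale, by more than nine orders of magnitude for heavy leptons at $10^8$ GeV.

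## 1. Introduction

The mass of the QCD axion is fixed once its decay constant $f_a$ is known [1]. No such relation holds for a generic axion-like particle, whose mass is usually an input. The Majoron [2] is a natural place to look for one, because the breaking of its symmetry, here called Peccei–Quinn (PQ) symmetry, is already responsible for the neutrino masses.

Several origins of the Majoron mass have been considered:

- Planck-suppressed operators [3,4], whose coefficients are unknown;
- soft breaking terms [5,6], which leave the mass free or scale dependent;
- breaking by the neutrino Yukawa couplings [7], which gives a logarithmically divergent one-loop mass.

The closest link to neutrino masses is found in the Minimal Massive Majoron (MMM) model of de Giorgi, Merlo, Ponce Díaz and Rigolin [8], recently reviewed by Merlo [9]. It contains two heavy neutral leptons (HNLs), and one small coupling $\epsilon$ gives mass to both the neutrinos and the Majoron. The result is $m_a^2\propto\epsilon\,v_{\rm EW}^2\log(f_a/\mu_R)$. The dependence on the renormalisation scale $\mu_R$ signals a counterterm, so $m_a$ is still an independent parameter.

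The general remedy is known. A mass is calculable if a symmetry forbids its counterterms [10], and Hill and Ross used discrete symmetries to obtain finite pseudo-Goldstone potentials [11]. Related neutrino constructions were built for dark energy, with several singlet scalars [12]. Greljo, Smolkovič and Valenti estimated the mass that a $\mathbb Z_N$ "wheel" of massive vector-like fermions gives to a Froggatt–Nielsen axion-like particle [13]. We borrow this mechanism from those works.

Our aim is to find its smallest realisation under the minimality conditions of Refs. [8,9], with the HNLs themselves closing the loop. To our knowledge the classification in Sect. 2, the resulting model and its mass formula are new. For pseudo-Dirac HNLs of masses $M_{1,2}$ the formula reads

$$
m_a^2f_a^2=\frac{9}{8\pi^2}\,\frac{m_+m_-}{\det\Theta^\dagger\Theta}\,\sin^22\alpha\left[M_1^2+M_2^2-\frac{2M_1^2M_2^2}{M_2^2-M_1^2}\log\frac{M_2^2}{M_1^2}\right].\tag{1}
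$$

Here $m_\pm$ are the two non-zero light masses and $\Theta$ is the active–heavy mixing matrix. The angle $\alpha$ can be traded for the HNL mass splittings.

## 2. The Minimal Calculable Majoron Model

We add to the Standard Model $n$ singlet fermions $\psi_R$ and a scalar

$$
\phi=\frac{f_a+\rho}{\sqrt2}\,e^{i\theta},\qquad \theta=\frac a{f_a}.
$$

The first three requirements below are adapted from Refs. [8,9]. The fourth is added here.

- i) The Lagrangian is renormalisable.
- ii) All Majorana masses come from the vacuum value of $\phi$.
- iii) A single term breaks the PQ symmetry, and the neutrino data cannot be reproduced if the symmetry is restored.
- iv) The Majoron mass is *calculable*: an exact internal symmetry forbids all renormalisable terms in the scalar potential that depend on the phase of $\phi$, and no exact continuous symmetry acts on $\phi$.

Conditions i) and ii) give

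$$
-\mathscr L=\overline{L_L}\,\widetilde H\,Y\psi_R+\tfrac12\,\overline{\psi_R^c}\,M\psi_R+\text{h.c.},\qquad M=A\phi+B\phi^*.\tag{2}
$$

We compare with data at leading order. The light masses follow from the tree-level seesaw formula. The vacuum follows from the one-loop potential [14] at $v_{\rm EW}=0$, which up to $\theta$-independent terms is

$$
V(\theta)=-\frac1{16\pi^2}\int_0^\infty dx\,x\,\log\det\left(x+MM^\dagger\right).\tag{3}
$$

We will show two statements.

**(A)** Conditions i), ii) and iv) are compatible with the oscillation data only if $n\ge4$. This holds for any flavour dependence of the symmetry.

**(B)** If $n=4$ and the symmetry acts identically on the three lepton doublets, there are two models up to $\phi\leftrightarrow\phi^*$. Exactly one satisfies iii).

### 2.1 The symmetry and the number of HNLs

By iv), the exact symmetries act on the complex $\phi$ plane as a finite group. Let $k$ be the order of its rotation subgroup. The operator $\mathrm{Re}(e^{i\beta}\phi^k)$ is invariant for some $\beta$, so iv) requires $k\ge5$. Eq. (2) is always invariant under $\phi\to-\phi$ with all leptons multiplied by $i$. Hence $k=2p$ with $p\geq3$.

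Let $g$ be a symmetry under which $\phi\to\omega\phi$, with $\omega=e^{2\pi i/k}$. Combining it with a gauge transformation, we can take $H$ invariant. Since the charged leptons are not degenerate, $g$ is diagonal on $L_e,L_\mu,L_\tau$. We also choose singlets on which it is diagonal, $\psi_i\to z_i\psi_i$. Then

$$
A_{ij}\ne0\ \Rightarrow\ z_iz_j=\omega^{-1},\qquad B_{ij}\neq0\ \Rightarrow\ z_iz_j=\omega ,\tag{4}
$$

and each doublet couples only to singlets that share its eigenvalue.

Draw a graph with one vertex for each distinct eigenvalue $z_i$. Join two vertices by an $A$-link or a $B$-link when the corresponding block of $A$ or $B$ is non-zero. A diagonal block gives a loop. By Eq. (4), each vertex has at most one link of each type. Every connected component is therefore an alternating cycle, or an alternating path whose ends may carry loops.

Suppose all components are paths with at most one loop. We can then find real charges with $q+q'=-1$ on $A$-links and $q+q'=+1$ on $B$-links: start at the loop, or at any vertex if there is none, and move along the path. Give $\phi$ charge 1, and give each doublet and its right-handed partner the charge of the singlets it couples to. This defines an exact $U(1)$ acting on $\phi$, contrary to iv).

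Some component is thus a cycle with $2l$ vertices, or a path with $l$ vertices and two loops. Both contain a closed alternating walk of $2l$ steps. For the path, the walk crosses each loop once and every other link twice. An $A$-step followed by a $B$-step multiplies the eigenvalue by $\omega^2$, so $\omega^{2l}=1$ and $p$ divides $l$. Therefore

$$
n\ \ge\ l\ \ge\ p\ \ge\ 3 .\tag{5}
$$

No model with two HNLs, the MMM model included, satisfies iv).

If the graph has only three vertices, then $p=l=3$ and the graph is a path with two loops. In block form,

$$
M=\begin{pmatrix}A_{11}\phi&B_{12}\phi^*&0\\ B_{12}^T\phi^*&0&A_{23}\phi\\0&A_{23}^T\phi&B_{33}\phi^*\end{pmatrix}.\tag{6}
$$

Up to lepton parity, $g$ generates a $\mathbb Z_{12}$ under which $\phi$ has charge $2$ and the three blocks have charges $-1,\,3,\,-5$.

### 2.2 Three HNLs are excluded

For $n=3$ the blocks of Eq. (6) are non-zero numbers. The coefficients of $\det(x+MM^\dagger)$ are sums of squared moduli of minors of $M$. Every non-zero minor of order one or two is a single monomial, so $\theta$ enters only through

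$$
|\det M|^2=|M_{11}M_{23}^2+M_{33}M_{12}^2|^2 .
$$

Eq. (3) is minimised when the two terms have the same phase. In the vacuum, $M$ is therefore invertible and can be made real by rephasing the singlets. Each doublet couples to at most one singlet, so $Y$ can be made real too. The light mass matrix $m_\nu$ is then real.

If $Y$ is singular, either one doublet is uncoupled or two doublets couple to the same singlet. The massless neutrino then involves at most two flavours. This is excluded, because the PMNS matrix $U$ has no zero entry.

Otherwise $Y$ is diagonal up to a permutation, and $W\propto m_\nu^{-1}$ inherits the zeros of $M$:

$$
W_{\beta\beta}=W_{\gamma\delta}=0,\qquad\{\beta,\gamma,\delta\}=\{e,\mu,\tau\}.
$$

Such textures were studied in Ref. [15]. We now exclude their real versions directly. We use $0<\Delta m_{21}^2<0.04\,|\Delta m^2_{32}|$ and the following intervals, which contain the $3\sigma$ ranges of Ref. [16]:

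$$
\begin{gathered}
|U_{e1}|\in[0.79,0.85],\qquad |U_{e3}|\in[0.14,0.16],\\
|U_{\mu1}|,|U_{\tau1}|\in[0.21,0.55],\qquad |U_{\mu3}|,|U_{\tau3}|\in[0.60,0.79].
\end{gathered}
$$

Write $W=O\,\mathrm{diag}(w_i)\,O^T$, with $O$ real orthogonal, $|O_{\beta i}|=|U_{\beta i}|$ and $|w_i|\propto1/m_i$. Normalise $W$ by $w_3-w_2=1$ and set $t=w_1-w_2$. The two zeros give

$$
t=-\frac{O_{\gamma3}O_{\delta3}}{O_{\gamma1}O_{\delta1}},\qquad w_2=-t\,O_{\beta1}^2-O_{\beta3}^2 .\tag{7}
$$

There are three cases.

- **$\beta=e$.** Here $|t|>1.1$. Since $|w_2|\ge0.62|t|-0.03$ and $|w_1|\le0.38|t|+0.03$, we find $m_1>m_2$, which is excluded.
- **$\beta=\mu,\tau$ and $t>0$.** Here $|t|\in[0.179,0.762]$. The inequality $m_1<m_2$ is equivalent to $t(1-2O_{\beta1}^2)>2O_{\beta3}^2$. The left side is below $0.70$ and the right side is at least $0.72$.
- **$\beta=\mu,\tau$ and $t<0$.** The same interval for $|t|$ puts $y=-w_2$ in $(0,0.625)$. Then $m_1/m_2=y/(y+|t|)<0.78$ and $m_3/m_2=y/(1-y)<1.67$. This gives $\Delta m_{21}^2>0.2\,|\Delta m_{32}^2|$, which is excluded.

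Together with Eq. (5), this proves (A).

### 2.3 Four HNLs

Let $n=4$, with all doublets sharing one eigenvalue of $g$. Two massive neutrinos require at least two singlets with that eigenvalue. The graph then has at most three vertices, so Eq. (6) applies with one block of size two. The doubled block is either at an end or in the middle, and the two ends are exchanged by $\phi\leftrightarrow\phi^*$.

Take the first block doubled. Setting $B_{33}=0$ restores the PQ symmetry. In that limit the upper block of $M^{-1}$ is $(A_{11}\phi)^{-1}$, which gives the ordinary seesaw with two HNLs. That seesaw fits the data, so this model violates iii).

The remaining possibility has two singlets $N_R$ in the middle and $S_{1R},S_{2R}$ at the ends:

| Field | $\phi$ | $L_L,\ e_R,\ N_R$ | $S_{1R}$ | $S_{2R}$ |
|---|---|---|---|---|
| Charge mod 12 | $2$ | $3$ | $-1$ | $-5$ |

Its Yukawa interactions are

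$$
\begin{aligned}
-\mathscr L_{\rm PQ}&=\overline{L_L}\widetilde H\,YN_R+\phi^*\,\overline{S^c_{1R}}\,y_1N_R+\phi\,\overline{S^c_{2R}}\,y_2N_R+\frac{\lambda_1}2\,\phi\,\overline{S^c_{1R}}S_{1R}+\text{h.c.},\\
-\mathscr L_{\epsilon\rm PQ}&=\frac{\lambda_2}2\,\phi^*\,\overline{S^c_{2R}}S_{2R}+\text{h.c.},
\end{aligned}\tag{8}
$$

where $Y$ is $3\times2$ and $y_{1,2}$ are row vectors. We call this the Minimal Calculable Majoron model.

Eq. (8) contains every renormalisable singlet-fermion coupling that $\mathbb Z_{12}$ allows. In particular, bare masses are forbidden and no entry is set to zero by hand. Read as integers, the charges define a PQ symmetry that only $\lambda_2$ breaks. The first invariant scalar operator that depends on the phase is $\phi^6$, of dimension six.

After the redefinitions $S_{1R}\to e^{i\theta}S_{1R}$ and $S_{2R}\to e^{-i\theta}S_{2R}$, the mass matrix of $(\nu_L,N_R^c,S_R^c)$ is

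$$
\mathcal M=\begin{pmatrix}0&m_D&0\\m_D^T&0&\Lambda^T\\0&\Lambda&\mu\end{pmatrix},\qquad
\mu=\begin{pmatrix}\mu_1e^{3i\theta}&0\\0&\mu_2e^{-3i\theta}\end{pmatrix}.\tag{9}
$$

Here $m_D=Yv_{\rm EW}/\sqrt2$ and $\mu_i=\lambda_if_a/\sqrt2$, and the rows of $\Lambda$ are $y_if_a/\sqrt2$. This is the minimal inverse seesaw texture [17], with a specific dependence on the Majoron.

A relative rephasing of $S_{1R}$ and $S_{2R}$ makes $K=\Lambda\Lambda^\dagger$ real. A unitary rotation of $N_R$ then gives $\Lambda=K^{1/2}$. A common rephasing of the $S_R$, compensated by $N_R$, and a shift of $\theta$ make $\mu_{1,2}$ positive. We write

$$
\Lambda=R(\alpha)\,\mathrm{diag}(M_1,M_2)\,R(\alpha)^T,\qquad K_{12}^2=\tfrac14\sin^22\alpha\,(M_2^2-M_1^2)^2,\tag{10}
$$

with $R(\alpha)$ a rotation and $0<M_1\le M_2$.

The seesaw formula gives, for any value of $\mu/\Lambda$,

$$
m_\nu=\Theta\,\mu\,\Theta^T=\mu_1e^{3i\theta}\,uu^T+\mu_2e^{-3i\theta}\,ww^T ,\tag{11}
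$$

where $u,w$ are the columns of $\Theta=m_D\Lambda^{-1}$. One neutrino is massless. Factorising $\Theta$ into an isometry and a $2\times2$ matrix shows that the other two masses obey

$$
m_+m_-=\mu_1\mu_2\,\det\Theta^\dagger\Theta .\tag{12}
$$

The vacuum is at $\theta=0$, as shown in Sect. 3.1. All oscillation data, in either ordering, are then reproduced by [18]

$$
\Theta=\hat U\,\mathrm{diag}(\sqrt{m_-},\sqrt{m_+})\,\mathcal R\,\mathrm{diag}(\mu_1,\mu_2)^{-1/2}.\tag{13}
$$

Here $\hat U$ contains the two PMNS columns of the massive states, and $\mathcal R$ is any complex orthogonal $2\times2$ matrix.

It remains to check iii). By Eq. (12), the data require $\mu_1\mu_2\ne0$. Suppose that a continuous symmetry shifted $\theta$. It would act on the lepton flavours by phases, so the moduli of the diagonal entries of Eq. (11) would not depend on $\theta$. This forces $u_\beta w_\beta=0$ for each flavour $\beta$. Then $m_\nu$ is block diagonal and $U$ has zeros, contrary to the data. This proves (B).

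## 3. The Majoron Mass

Two properties hold at every order of perturbation theory.

First, counterterms are $\mathbb Z_{12}$-invariant and have dimension at most four. None of the scalar ones depends on $\theta$. The Majoron mass is therefore a finite function of the renormalised parameters of Eq. (8) and of the phase-independent Standard Model and scalar couplings.

Second, for $\lambda_{1,2}=0$ the model has two $U(1)$ symmetries:

- lepton number, with charge $+1$ for $L_L,e_R,N_R$ and $-1$ for $S_{1R},S_{2R}$;
- a symmetry with charges $(1,1,-1)$ for $(\phi,S_{1R},S_{2R})$.

As spurions, $\lambda_1$ and $\lambda_2$ carry charges $(2,-3)$ and $(2,3)$ under these. The phase of $\phi$ can thus enter the potential only through $\lambda_1\lambda_2^*\phi^6$ and its conjugate. This is the same product of couplings that appears in Eq. (12).

### 3.1 The one-loop result

Let $M$ be the lower $4\times4$ block of Eq. (9). Define $P=x+K$ and $d=\det P=(x+M_1^2)(x+M_2^2)$. Taking the Schur complement of the $NN$ block gives

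$$
D(x,\theta)\equiv\det(x+MM^\dagger)=d\,\det\left(P+x\,\mu P^{-1}\mu^*\right).\tag{14}
$$

For $2\times2$ matrices, $\det(P+Q)=\det P+\det Q+\mathrm{tr}(Q\,\mathrm{adj}P)$. Hence

$$
\begin{aligned}
D(x,\theta)={}&d^2+x^2\mu_1^2\mu_2^2+x\left[\mu_1^2(x+K_{22})^2+\mu_2^2(x+K_{11})^2\right]\\
&+2x\,\mu_1\mu_2K_{12}^2\cos6\theta .
\end{aligned}\tag{15}
$$

Inserting this in Eq. (3),

$$
V(\theta)-V(0)=-\frac1{16\pi^2}\int_0^\infty dx\,x\,\log\left[1-\frac{4x\,\mu_1\mu_2K_{12}^2\sin^23\theta}{D(x,0)}\right].\tag{16}
$$

Since $D\sim x^4$ at large $x$, the integral converges without a regulator. It is non-negative and vanishes at $\theta=0$, which is therefore a global minimum.

There $D(x,0)=\prod_{j=1}^4(x+\hat M_j^2)$, with $\hat M_j$ the four HNL masses. The curvature of Eq. (16) is

$$
m_a^2=\frac{9\,\mu_1\mu_2K_{12}^2}{2\pi^2f_a^2}\int_0^\infty\frac{x^2\,dx}{D(x,0)} .\tag{17}
$$

Partial fractions and Eq. (12) give our main result:

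$$
\boxed{\;m_a^2=\frac{9K_{12}^2}{2\pi^2f_a^2}\;\frac{m_+m_-}{\det\Theta^\dagger\Theta}\;\sum_{j=1}^4\frac{\hat M_j^4\,\log\hat M_j^2}{\prod_{l\ne j}(\hat M_j^2-\hat M_l^2)}\;}\tag{18}
$$

It involves no expansion in $\mu/\Lambda$. The unit of mass inside the logarithm cancels, because the same sum without the logarithm vanishes.

For $\mu_{1,2}\ll M_1$ we can replace $D(x,0)$ by $d^2$, and

$$
F\equiv(M_2^2-M_1^2)^2\int_0^\infty\frac{x^2dx}{d^2}=M_1^2+M_2^2-\frac{2M_1^2M_2^2}{M_2^2-M_1^2}\log\frac{M_2^2}{M_1^2}.\tag{19}
$$

With Eq. (10), this yields Eq. (1).

For any $\mu$ we have $D(x,0)\ge d^2\geq x^2(x+M_2^2)^2$. Eqs. (10) and (17) then imply

$$
m_a^2\ \le\ \frac9{8\pi^2}\,\frac{M_2^2}{f_a^2}\,\frac{m_+m_-}{\det\Theta^\dagger\Theta}.\tag{20}
$$

The constant is optimal. It is approached for $\alpha=\pi/4$ and $M_1,\mu_{1,2}\ll M_2$.

Electroweak breaking is included by repeating the step leading to Eq. (14), with $\Lambda$ replaced by the $5\times2$ matrix $\binom{m_D}{\Lambda}$. At second order in $\mu$, the $\theta$-dependent part of the potential is

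$$
V=-\frac{\mu_1\mu_2}{8\pi^2}\,\mathrm{Re}\left[e^{-6i\theta}\int_0^\infty dx\,\mathcal G_{12}^2\right],\qquad
\mathcal G=1-\left(xK^{-1}+1+\Theta^\dagger\Theta\right)^{-1}.\tag{21}
$$

For $\Theta\to0$, $\mathcal G_{12}=-xK_{12}/d$ and we recover Eq. (1). At fixed $K$ with $K_{12}\ne0$, the correction is of relative order $\Theta^\dagger\Theta$.

We have not computed the finite higher-loop corrections. They multiply the same operator $\lambda_1\lambda_2^*\phi^6$, so we expect them to be suppressed by ordinary loop factors. The exception is $K_{12}\to0$, where Eq. (18) vanishes and these corrections take over.

### 3.2 Comparison with the two-HNL model

The MMM model [8,9] has

$$
Y=(Y_N,\ \epsilon Y_S),\qquad M=\begin{pmatrix}\Lambda_{NN}e^{i\theta}&\Lambda_{NS}e^{-i\theta}\\\Lambda_{NS}e^{-i\theta}&0\end{pmatrix}.
$$

Its HNL masses $M_N<M_S$ satisfy $\Lambda_{NN}=M_S-M_N$ and $\Lambda_{NS}^2=M_NM_S$. The operators $\phi^2H^\dagger H$ and $\phi^2|\phi|^2$ are now both allowed. Ref. [7] already estimated that closing the Higgs line in such models gives a cutoff-dependent mass. Here we evaluate the contribution that remains in the $\overline{\rm MS}$ scheme, setting all other PQ-breaking couplings to zero at the scale $\mu_R$.

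At $v_{\rm EW}=0$, the only two-loop vacuum graph that contains $\epsilon$ has one HNL line, one lepton doublet line and one Higgs line. The last two can be taken massless. By Eqs. (4.4), (4.14) and (2.28) of Ref. [19], a Yukawa coupling $y$ between a complex scalar and two Weyl fermions contributes $|y|^2\mathcal F(x)/(16\pi^2)^2$ when only one fermion is massive. Here $x$ is its squared mass and

$$
\mathcal F(x)=x^2\left(-\tfrac12\ell^2+2\ell-\tfrac52-\tfrac{\pi^2}6\right),\qquad \ell=\log\frac x{\mu_R^2}.
$$

We sum over the two doublet components and add the one-loop term of order $v_{\rm EW}^2$. With $J(x)=x(\ell-1)$,

$$
V\supset\frac1{16\pi^2}\,\mathrm{tr}\left\{Y^\dagger Y\left[-v_{\rm EW}^2\,J(M^\dagger M)+\frac{\mathcal F(M^\dagger M)}{8\pi^2}\right]\right\}.\tag{22}
$$

For any function $G$, let $\Delta G=G(M_S^2)-G(M_N^2)$. The off-diagonal entry of $G(M^\dagger M)$ is $e^{-2i\theta}\,\Delta G\,\sqrt{M_NM_S}/(M_N+M_S)$. At the minimum, and at first order in $\epsilon$,

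$$
m_a^2\big|_{\rm MMM}=\frac{|\epsilon\,Y_N^\dagger Y_S|}{2\pi^2f_a^2}\,\frac{\sqrt{M_NM_S}}{M_N+M_S}\,\left|v_{\rm EW}^2\,\Delta J-\frac{\Delta\mathcal F}{8\pi^2}\right|.\tag{23}
$$

The first term reproduces the mass formula of Refs. [8,9]. To compare the two terms, note that $J'(x)=\ell$ and

$$
-\mathcal F'(x)=x\left(\ell^2-3\ell+3+\tfrac{\pi^2}3\right)>2x\,|\ell| .
$$

The inequality holds because $2\sqrt{3+\pi^2/3}>5$. Integrating from $M_N^2$ to $M_S^2$,

$$
\frac{|\text{two-loop term}|}{|\text{one-loop term}|}\ >\ \frac{M_N^2}{4\pi^2v_{\rm EW}^2}\qquad\text{for every }\mu_R .\tag{24}
$$

For $M_N=10^8$ GeV the ratio exceeds $4\times10^9$. The scaling $m_a^2\propto\epsilon v_{\rm EW}^2$, and the mass range derived from it, survive only if a counterterm is tuned against the two-loop term. In Eq. (18) the heavy scale is already present at one loop, and no such counterterm exists.

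## 4. A First Look at the Phenomenology

For $\mu_{1,2}\ll M_1$ and $\mu_{1,2}\ll M_2-M_1$, the HNLs form two pseudo-Dirac pairs and $\Theta$ is their mixing with the active neutrinos. First-order perturbation theory in Eq. (9) gives the splittings within the pairs:

$$
\Delta_1=\mu_1\cos^2\alpha+\mu_2\sin^2\alpha,\qquad\Delta_2=\mu_1\sin^2\alpha+\mu_2\cos^2\alpha .
$$

Set $\Pi=m_+m_-/\det\Theta^\dagger\Theta$, which equals $\mu_1\mu_2$. Then

$$
\Delta_1+\Delta_2=\mu_1+\mu_2,\qquad\Delta_1\Delta_2-\Pi=\tfrac14\sin^22\alpha\,(\mu_1-\mu_2)^2 .
$$

For $\mu_1\neq\mu_2$ we can eliminate $\alpha$ from Eq. (1):

$$
m_a^2f_a^2=\frac{9}{2\pi^2}\,F(M_1,M_2)\;\frac{\Pi\,(\Delta_1\Delta_2-\Pi)}{(\Delta_1+\Delta_2)^2-4\Pi}.\tag{25}
$$

The right side contains only neutrino and HNL masses and mixings. As for the QCD axion, the product $m_af_a$ is fixed by quantities that can in principle be measured elsewhere.

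For normal ordering $\sqrt{m_+m_-}\simeq0.021$ eV, and for inverted ordering it is about $0.050$ eV. As an illustration, take normal ordering, $M_2=2M_1$ and $\alpha=\pi/4$. Eq. (1) then gives

$$
m_a\simeq0.8\ \text{keV}\ \left(\frac{M_1}{0.1f_a}\right)\frac{10^{-6}}{\sqrt{\det\Theta^\dagger\Theta}} .\tag{26}
$$

The Majoron coupling to light neutrinos follows from Eq. (11). At tree level and leading order in $\Theta$ it is

$$
g_\nu=\frac{\partial m_\nu}{\partial a}=\frac{3i}{f_a}\,\Theta\,\mathrm{diag}(\mu_1,-\mu_2)\,\Theta^T .
$$

Unlike in the MMM model, this is not proportional to $m_\nu$. Its two non-zero singular values have product $9m_+m_-/f_a^2$, so $\mathrm{tr}\,g_\nu^\dagger g_\nu\ge18m_+m_-/f_a^2$. For $m_\pm\ll m_a\ll M_1$, using Eq. (20) in the last step,

$$
\Gamma(a\to\nu\nu)=\frac{m_a}{16\pi}\,\mathrm{tr}\,g_\nu^\dagger g_\nu\ \ge\ \frac{9\,m_a\,m_+m_-}{8\pi f_a^2}\ \ge\ \pi\,\frac{m_a^3}{M_2^2}\,\det\Theta^\dagger\Theta .\tag{27}
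$$

The first bound is saturated when $\mathcal R$ in Eq. (13) is a rotation by $\pi/4$. The last bound is independent of both $f_a$ and the neutrino masses.

If the Majoron is the dark matter, its lifetime must exceed about 250 Gyr [20]. Eq. (27) then requires

$$
\sqrt{\det\Theta^\dagger\Theta}\ \lesssim\ 1.6\times10^{-10}\,\left(\frac{M_2}{\text{TeV}}\right)\left(\frac{\text{keV}}{m_a}\right)^{3/2}.\tag{28}
$$

Finding both HNL pairs at the TeV scale, with $\sqrt{\det\Theta^\dagger\Theta}$ above this value, would rule out Majoron dark matter of that mass in this model.

We have not studied the relic abundance or the loop-induced couplings to charged particles. The six degenerate vacua give domain walls, which must be inflated away or otherwise removed. Condition i) also excludes Planck-suppressed operators by assumption. The lowest one that $\mathbb Z_{12}$ allows in the Majoron potential, $\phi^6/M_{\rm Pl}^2$, would with unit coefficient give a mass of about $3f_a^2/M_{\rm Pl}$. It is negligible for $f_a\ll\sqrt{m_aM_{\rm Pl}/3}$.
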